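# Partitioning Simple Polygons into Small Pieces: A PTAS for General Size Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of partitioning a simple polygon into a minimum number of connected *small* pieces. Abrahamsen and Rasmussen [SODA 2025] considered six meanings of "small": a piece fits in an axis-aligned unit square, a rotated unit square or a unit disk, or its straight diameter, geodesic diameter or perimeter is at most 1. A PTAS was known only for axis-aligned squares. For the other five, the best approximation factors ranged from 15 to 3728.

We give one PTAS for all six. It also handles bounded geodesic radius and any fixed convex semialgebraic container, with or without rotations. Its running time is polynomial in the sizes of the input and the output. The algorithm rests on a structure theorem: allowing a partition to fold over itself never saves a piece. It follows that some optimal partition has geodesically convex pieces, and that the problem can be solved exactly in polynomial time for any fixed number of pieces. In contrast, for the perimeter constraint it is NP-hard to achieve a factor below $3/2$ if the polygon may have holes or the pieces may overlap.

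## 1 Introduction

An object that is too large for a machine or a crate must be divided into parts, preferably few. What counts as a small part depends on the application. A part can usually be turned before it is placed on a print bed, while a service district is limited by travel distances inside it.

Abrahamsen and Rasmussen [2] gave constant-factor approximations for partitioning a simple polygon under six such constraints. Aamand et al. [1] then found a PTAS for pieces that fit in an axis-aligned unit square, even in polygons with holes. The best factors known for simple polygons are as follows.

| Constraint on each piece | Best previous factor |
|---|---|
| Fits in an axis-aligned unit square | $1+\varepsilon$ [1] |
| Fits in a rotated unit square | $21$ [2] |
| Fits in a unit disk | $20+\pi/2$ [2] |
| Straight diameter at most 1 | $20+\pi/2$ [2] |
| Geodesic diameter at most 1 | $15$ [8] |
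| Geodesic radius at most 1 | $9$ [8] |
| Perimeter at most 1 | $3728$ [2] |

We isolate three properties that all these constraints share, and call a constraint *admissible* if it has them. We obtain the following results.

- For every admissible constraint, we give a PTAS for partitioning a simple polygon (Sections 2.4 and 2.5).
- We show that the optimum equals the size of a smallest *diagram*, that is, a partition that may fold over itself. It is attained by geodesically convex pieces (Section 2.2).
- We decide in time $n^{\mathrm{poly}(k)}$ whether $k$ pieces suffice (Section 2.3). For geodesic diameter, no exact algorithm was known, even with exponential running time [8].
- We show that, unless P = NP, a PTAS of this generality exists neither for covers nor for polygons with holes (Section 3).

**Theorem 1.** *Fix an admissible size constraint. Given a simple polygon $P$ with $n$ corners and $0<\varepsilon<1$, we can compute a small partition of $P$ with at most $(1+\varepsilon)\,\mathrm{OPT}$ pieces in time $(n\cdot \mathrm{OPT})^{\mathrm{poly}(1/\varepsilon)}$.*

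The dependence on $\mathrm{OPT}$ reflects that we list all the pieces. Unlike [1], we do not give an implicit description when $\mathrm{OPT}$ is exponential in $n$.

The PTAS of [1] uses local search on covers. It relies on two facts: maximal pieces are essentially non-piercing, and optimal covers and partitions have the same size. The first fails for rotated squares and the second fails for perimeter. We instead use separators and dynamic programming.

A separator that follows the pieces of an optimal partition can be too complicated to enumerate, and straightening it makes it run through other pieces. We therefore analyze diagrams, which keep the planar structure of a partition but need not be embedded. In a diagram, a separator can be straightened by gluing on a few faces. The main step is to show that every diagram can be unfolded into a true partition at no cost.

### 1.1 Related Work

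Partitioning into pieces that fit in axis-aligned unit squares is NP-hard already for simple polygons [3]. Damian and Pemmaraju [12] solved a version without Steiner points exactly. Browne and Kasthurirangan [8] studied the two geodesic constraints, and Chung et al. [10] studied pieces of bounded width.

Several of our tools have earlier sources. Diagrams are a version of van Kampen diagrams and of the partitions of loops used in geometric group theory; see [11]. The proof of the unfolding theorem adapts two ideas from the theory of saddle maps: cutting off "hats", and turning a line through a half-turn to force injectivity. Petrunin and Stadler [16] use these notions to show that a saddle map between discs with monotone boundary values is monotone. In our setting each face is confined to its own convex set, and geodesics may overlap, so we give a self-contained proof. The conclusion is related to Fejes Tóth's observation that non-crossing convex sets covering a convex region can be shrunk to a tiling [13].

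Filling leftover regions with a grid follows [2]. Combining planar separators with a dynamic program over regions of low complexity follows [4], and shifting is due to Hochbaum and Maass [14].

### 1.2 Problem Formulation

As in [2], pieces are weakly simple polygons. Pieces $Q_1,\dots,Q_k$ form a *partition* of $P$ if arbitrarily small perturbations of their boundary curves, in Fréchet distance, turn them into simple polygons with disjoint interiors and union $P$. The partition is *small* if every $Q_i$ is small. SMALL-PARTITION asks for a small partition with the minimum number $\mathrm{OPT}(P)$ of pieces. Geodesic diameter and radius are measured inside the piece.

Let $P$ be a simple polygon. The *geodesic* $\pi(x,y)$ is the shortest path from $x$ to $y$ in $P$. It is unique, depends continuously on $x$ and $y$, and bends only at corners of $P$. The intersection of two geodesics is connected. A set is *$P$-convex* if it contains the geodesic between any two of its points, and $\mathrm{hull}(X)$ is the smallest closed $P$-convex set containing $X$. A *$P$-convex polygon* is the hull of a finite set. A *pseudo-triangle* is a simple polygon with exactly three convex corners. We use the following standard facts [9, 17, 18].

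- **(G1)** If $X$ is connected, then $\mathrm{hull}(X)$ lies in the ordinary convex hull of $X$.
- **(G2)** A $P$-convex polygon is a tree-like union of paths and simple polygons, the latter called its *bodies*. A body meets the rest only at convex corners of the body. Nonempty intersections of $P$-convex polygons are $P$-convex polygons.
- **(G3)** The hull of three points is a geodesic, or a pseudo-triangle with a possibly trivial path attached at each convex corner. Each side of a pseudo-triangle of diameter $d$ has length at most $2d$.
- **(G4)** A simple polygon with $c$ convex corners can be cut into at most $c-2$ pseudo-triangles in polynomial time.

A size constraint is *admissible* if, after scaling, it satisfies the following.

- **(A1)** Small polygons have diameter at most 1. For some constant $\delta>0$, every pseudo-triangle of diameter at most $\delta$ is small.
- **(A2)** If $Q$ is a small polygon in a simple polygon $P$, then every $P$-convex polygon contained in $\mathrm{hull}(Q)$ is small.
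- **(A3)** Let $U$ be a finite set containing the corners of $P$, let $X$ be a set of $t$ movable points, and fix the order type of $U\cup X$. Consider a $P$-convex polygon with a given sequence of corners from $U\cup X$. Its smallness is expressed by an existential formula over the reals, constructible in polynomial time, with $\mathrm{poly}(t)$ variables and polynomials of constant degree.

**Lemma 2.** *All constraints in the table are admissible. So is containment in a translate, or in a congruent copy, of a fixed compact convex semialgebraic set with nonempty interior.*

The proof is in Appendix B. Hidden constants may depend on the constraint. We use a real RAM that can extract roots of polynomials whose degree is bounded in terms of $\varepsilon$ (or $k$).

## 2 A PTAS for SMALL-PARTITION in Simple Polygons

Section 2.1 introduces tilings and diagrams, and Section 2.2 proves that both are equivalent to partitions. Section 2.3 solves instances with few pieces exactly. Section 2.4 gives the PTAS for polygons that contain no large disk, and Section 2.5 reduces the general case to that one.

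### 2.1 Fundamentals for Tilings and Diagrams

For distinct $u,v\in\partial P$, we call $\pi(u,v)$ a *chord*. Let $H(u,v)$ be the hull of the counterclockwise arc of $\partial P$ from $u$ to $v$. The two *sides* $H(u,v)$ and $H(v,u)$ cover $P$ and intersect in the chord. Neither has a point of the chord in its interior, and both vary continuously with $(u,v)$. Two sets are *separated* if they lie in opposite sides of some chord.

A point of $P$ is *positive* for $(u,v)$ if it is not in $H(v,u)$, and *negative* if it is not in $H(u,v)$. Both conditions are open in the point and in $(u,v)$.

A set is *light* if it lies in the hull of a small polygon in $P$. By (A2), a light $P$-convex polygon is small. A $P$-convex polygon is *trim* if it is the hull of its bodies. A *tiling* of a $P$-convex polygon $R$ is a family of pairwise separated, small, trim polygons in $R$ that cover the interior $R^\circ$. Let $\mathrm{opt}(R)$ be the minimum size of a tiling.

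**Lemma 3.** *Suppose that $P$ is covered by pairwise separated trim polygons in $P$, together with simple polygons in $P$ whose interiors are disjoint from all other members of the cover. Then the cover is a partition.*

This is a perturbation argument, given in Appendix A. The next lemma shows that a tiling can be read off from its separating chords.

**Lemma 4.** *Let $R$ be a $P$-convex polygon, and let $C_1,\dots,C_k$ be compact, light, $P$-convex sets covering $R^\circ$. Suppose $C_i\subseteq H_{ij}$ for all $i\neq j$, where $H_{ij}$ and $H_{ji}$ are the two sides of a chord. Let $T_i$ be the hull of the bodies of $R\cap\bigcap_{j\ne i}H_{ij}$. Then the nonempty $T_i$ form a tiling of $R$.*

*Proof.* An interior point of $R\cap\bigcap_{j\neq i}H_{ij}$ lies in no $H_{ji}$, and hence in no $C_j$ with $j\ne i$. So it lies in $C_i$. Thus $T_i\subseteq C_i$, and the $T_i$ are small and pairwise separated. The $k$ intersections are closed and cover $R^\circ$, so their bodies cover $R^\circ$. ∎

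A *diagram* is a subdivision of a closed disc $D$ into finitely many faces, each bounded by a simple cycle, together with a *position* in $P$ for each vertex. Parallel edges are allowed, but loops are not. The positions are arbitrary and need not describe an embedding. The *boundary word* is the cyclic sequence of positions along $\partial D$.

A face is *flat* if the positions of its vertices lie on one geodesic, and *light* if they form a light set. For a cyclic sequence $w$ of points, $\mathrm{fill}(w)$ is the minimum number of non-flat faces in a diagram with boundary word $w$ whose faces are all flat or light.

Diagrams can be glued. If $x,\alpha,y$ are consecutive entries of $w$, where $\alpha$ is a sequence, then deleting $\alpha$ changes $\mathrm{fill}(w)$ by at most $\mathrm{fill}(x,\alpha,y)$ in either direction. To see this, glue on a diagram for $(x,\alpha,y)$, either along the path $x,\alpha,y$ or along its closing edge. In particular, it is free to insert or delete the middle of three consecutive entries that lie on one geodesic, in any order. We call this a *flat move*.

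A *boundary sequence* is a cyclic sequence $s_1,\dots,s_m$ of points that goes once counterclockwise around $\partial P$, possibly with consecutive repetitions. Its hull has boundary curve $\pi(s_1,s_2)\cdots\pi(s_m,s_1)$.

**Lemma 5.** *There is a diagram with $\mathrm{OPT}(P)$ faces, all light, whose boundary word is a boundary sequence containing all corners of $P$. Its interior vertices have degree at least 3.*

*Proof.* Let $Q_1,\dots,Q_N$ be an optimal partition, and take a sequence of perturbations converging to it. Each perturbation subdivides the disc $P$ into $N$ simple polygons. Keep as vertices only the corners of $P$ and the points of degree at least 3. No loop arises, since every face is a simple polygon. By Euler's formula there are finitely many combinatorial types. Pass to a subsequence with a fixed type in which every vertex converges, and use the limits as positions. The vertices of the $i$th face then lie in $Q_i$. ∎

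### 2.2 Equivalence of Partitions and Diagrams

**Theorem 6 (Unfolding).** *For every boundary sequence $S$, we have $\mathrm{opt}(\mathrm{hull}(S))\le \mathrm{fill}(S)$.*

*Proof.* Let $R=\mathrm{hull}(S)$ and $k=\mathrm{fill}(S)$. We shrink the hulls of the faces as far as possible, and show that they are then separated.

**Step 1: a minimal family.** Call a tuple $(K_1,\dots,K_k)$ of nonempty compact $P$-convex sets *feasible* if it has a *witness*. This is a diagram with boundary word $S$ whose non-flat faces are assigned distinct indices, so that the face with index $i$ has its vertices in $K_i$. The hulls of the non-flat faces of an optimal diagram form a feasible tuple $(K_i^0)$ of light sets.

Let $\mathcal T$ be the closure of the set of feasible tuples in the Hausdorff metric. It is compact, and its tuples consist of $P$-convex sets. Among the tuples $(C_i)\in\mathcal T$ with $C_i\subseteq K_i^0$ for all $i$, choose one that maximizes $\sum_i\int_P \mathrm{dist}(x,C_i)\,dx$. This tuple is minimal in $\mathcal T$ under componentwise inclusion.

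**Step 2: the family covers $R^\circ$.** Consider a witness for a feasible tuple $(K_i)$. Map its edges to geodesics, and each face into the hull of its vertices, which is contractible. This gives a continuous map $D\to P$ whose boundary curve winds once around every point of $R^\circ$. So its image contains $R^\circ$. The flat faces map into finitely many geodesics and the $K_i$ are closed, so the $K_i$ cover $R^\circ$.

This property passes to limits. Hence the $C_i$ cover $R^\circ$, and they still do so after we discard those with empty interior. By Lemma 4, it remains to show that any two sets $C_a,C_b$ with nonempty interiors are separated.

**Step 3: cutting off hats.** Fix a chord $(u,v)$. A face *escapes positively* if a path of positive vertices joins one of its vertices to a vertex on $\partial D$. Negative escape is defined symmetrically.

*Claim. Suppose that $(K_i)$ has a witness in which no face with index $a$ escapes positively, and that $K_a$ meets $H(v,u)$. Then the tuple stays feasible when $K_a$ is replaced by $K_a\cap H(v,u)$.*

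Let $Y$ be a component of the subgraph induced by the positive vertices, such that $Y$ has no vertex on $\partial D$. Let $\gamma$ be the outer boundary curve of a thin neighborhood of $Y$ in $D$. It crosses only edges from $Y$ to non-positive vertices. It crosses at least two of them, because the graph is 2-connected. The geodesic of each crossed edge meets the chord. Subdivide the edge at $\gamma$, and position the new vertex at such a meeting point. Add $\gamma$ to the graph and delete everything inside it.

The new face inside $\gamma$ is flat. Every surviving old face is still bounded by a simple cycle. It has only lost runs of vertices from $Y$ and gained vertices on the geodesics of its old edges. So its hull has not grown, and we again have a witness.

The operation removes positive vertices, and creates no positive vertex and no edge between positive vertices. Repeat it until every positive vertex has a positive path to $\partial D$. The face with index $a$, if there still is one, then has no positive vertex. This proves the claim.

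**Step 4: a half-turn of chords.** Suppose for contradiction that $A=C_a$ and $B=C_b$ have nonempty interiors and are not separated. Let $\Omega$ be the set of pairs $(u,v)$ for which both $A$ and $B$ contain a positive and a negative point. The set $\Omega$ is open and invariant under swapping $u$ and $v$.

Fix $u$ and let $v$ run counterclockwise through $\partial P\setminus\{u\}$. Then $H(u,v)$ grows from the point $u$, and $H(v,u)$ shrinks to $u$. So the $v$ for which $A$ has a positive point form a nonempty open final interval $A^+$. Those for which $A$ has a negative point form a nonempty open initial interval $A^-$. Define $B^+$ and $B^-$ likewise.

Every $v$ lies in $A^+\cup A^-$ and in $B^+\cup B^-$, since neither set is contained in a chord. Every $v$ also lies in $A^+\cup B^-$ and in $B^+\cup A^-$, since the sets are not separated. Hence both final intervals overlap both initial intervals, and the intersection of all four is a nonempty interval.

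Thus $\Omega$ is open and has a nonempty connected fiber over every $u\in\partial P$, so it is path-connected. Choose a path $(u_t,v_t)$, $0\le t\le1$, in $\Omega$ with $(u_1,v_1)=(v_0,u_0)$.

Take feasible tuples $(K_i^j)$ converging to $(C_i)$, each with a witness. By compactness of the path, for large $j$ both $K_a^j$ and $K_b^j$ have positive and negative points for every $t$. We claim that some witness has faces with indices $a$ and $b$ that both escape positively and negatively for every $t$.

Otherwise, by Step 3 and without loss of generality, for infinitely many $j$ we can replace $K^j_a$ by $K^j_a\cap H(v_{t_j},u_{t_j})$ for some $t_j$. Along a subsequence, $t_j$ converges to some $t$ and the new tuples converge. The limit belongs to $\mathcal T$ and is contained in $(C_i)$. Its $a$th set lies in $H(v_t,u_t)$, whereas $C_a$ does not. This contradicts minimality.

**Step 5: a parity argument.** Fix such a witness, with faces $F_a$ and $F_b$. Choose points $o$ and $z$ of $D$ inside $F_a$ and $F_b$, respectively. Join $o$ to every vertex of $F_a$ by a spoke inside $F_a$, with the spokes disjoint except at $o$.

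For a given $t$, a *positive route* follows a spoke from $o$ to a positive vertex, and then a path of positive vertices to $\partial D$. Negative routes are defined symmetrically. Both kinds exist. Choose a positive route ending at $x$ and a negative route ending at $y$. Together with the counterclockwise arc of $\partial D$ from $y$ to $x$, they form a closed curve. Let $\omega(t)$ be its winding number around $z$, modulo 2.

We show that $\omega(t)$ does not depend on the routes. Since $S$ is a boundary sequence, some arc $I^+$ of $\partial D$ contains all positive boundary vertices and no negative ones. Changing the positive route changes the closed curve, modulo 2, by a closed curve $\beta$ made of two positive routes and a subarc of $I^+$. Now $F_b$ escapes negatively. So we can go from $z$ through $F_b$ to a negative vertex, along negative vertices to $\partial D$, and out of $D$. This path avoids $\beta$, so $\beta$ does not wind around $z$. The same argument applies to the negative route.

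Routes for $t$ remain routes for nearby $t$, so $\omega$ is constant. At $t=1$, however, positive and negative have been exchanged. We may use the same two routes as at $t=0$, now closed by the complementary arc of $\partial D$. The two closed curves differ by $\partial D$, so $\omega(1)\neq\omega(0)$. This is a contradiction. ∎

**Corollary 7.** *If $S$ is the sequence of corners of $P$, then $\mathrm{OPT}(P)=\mathrm{opt}(P)=\mathrm{fill}(S)$. In particular, some optimal partition has $P$-convex pieces.*

*Proof.* Lemma 3, Theorem 6, and Lemma 5 with flat moves give, in this order, $\mathrm{OPT}(P)\le\mathrm{opt}(P)\le\mathrm{fill}(S)\le\mathrm{OPT}(P)$. ∎

### 2.3 Polygons with Few Pieces

We use the following result [6, Chapter 13]. Given $s$ polynomials of constant degree in $v$ variables, all realizable sign conditions can be listed, each with a sample point, in $s^{O(v)}$ arithmetic operations.

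**Lemma 8.** *Let $U\subset\partial P$ be a finite set containing the corners of $P$, and let $R$ be the hull of a subset of $U$. In time $|U|^{\mathrm{poly}(k)}$ we can find a minimum tiling of $R$ or conclude that $\mathrm{opt}(R)>k$.*

*Proof.* Try $j=0,1,\dots,k$. If there is a tiling of size $j$, then Lemma 4 produces one of size at most $j$ from $\binom j2$ chords. Two chords intersect in a connected set, as do a chord and $R$. So there are $t=O(k^4)$ points that are endpoints of chords, or where a chord crosses another chord or $\partial R$. All corners of the sets $T_i$ in Lemma 4 are among these points or in $U$.

Let $X$ be a set of $t$ movable points, of which the first $j(j-1)$ represent the endpoints. List all realizable order types of $U\cup X$. The order type determines whether the endpoints are on $\partial P$ and at which corners the chords bend. It also determines whether all crossings belong to $U\cup X$. If they do, it determines the plane graph formed by the chords, $\partial R$ and $\partial P$. Hence it determines the corner sequence of every $T_i$ and whether the $T_i$ cover $R^\circ$. We test all this at the sample point.

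For each order type that passes, (A3) gives a formula in $\mathrm{poly}(k)$ variables stating that $X$ has this order type and that all $T_i$ are small. Any solution of the formula gives a tiling. ∎

By Corollary 7, the case $R=P$ solves SMALL-PARTITION exactly in time $n^{\mathrm{poly}(\mathrm{OPT})}$.

### 2.4 Polygons with Small Inradius

In this section, $L\geq1$ and $P$ contains no disk of radius $L$. We first bound the cost of filling simple regions.

**Lemma 9.** *A simple polygon $Z\subseteq P$ with $c$ convex corners and perimeter $p$ can be cut into $O(c+Lp)$ small pseudo-triangles, in time polynomial in $p$ and the number of corners of $Z$.*

*Proof.* The boundary of $Z$ turns left by less than $c\pi$ in total, so it also turns right by less than $c\pi$. It therefore splits into $O(c)$ *monotone arcs*, which are monotone in both coordinates and have no convex corner in their interior.

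Every point of $Z$ is within distance $L$ of $\partial Z$, so the area of $Z$ is $O(L^2+Lp)$. The area is also at most $p^2$, and hence it is $O(Lp)$.

Cut $Z$ along a generic grid of spacing $\delta/2$. The boundary crosses grid lines $O(c+p)$ times, and $Z$ contains $O(1+Lp)$ grid points. So the resulting simple polygons have $O(c+Lp)$ convex corners in total. Now apply (G4) and (A1). ∎

A *walk with $\ell$ steps* is a sequence $w_0,\dots,w_\ell$ in which each $\pi(w_{i-1},w_i)$ has diameter at most 1. By (G1) and (A1), any two points of a light set form a step. The *span* of a geodesic is the least positive number of subpaths of diameter at most 1 into which it splits. It can be computed greedily.

**Lemma 10.** *For a walk with $\ell\geq 1$ steps, $\mathrm{fill}(w_0,\dots,w_\ell)=O(L\ell\log 2\ell)$, and $\pi(w_0,w_\ell)$ has span $O(\ell\log2\ell)$.*

*Proof.* For $\ell=1$, use one flat face. Otherwise let $j=\lfloor \ell/2\rfloor$. By (G1), the hull of $w_0,w_j,w_\ell$ has diameter at most $\ell$. So its pseudo-triangle, if it has one, has sides of length at most $2\ell$. Lemma 9 subdivides the pseudo-triangle into $O(L\ell)$ light faces. Flat moves reduce the boundary word of this diagram to the three convex corners, and then change it to $(w_0,w_j,w_\ell)$. Glue on diagrams for the two halves of the walk, found recursively. This gives the first bound.

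By (G3), $\pi(w_0,w_\ell)$ consists of at most three parts: a subpath of $\pi(w_0,w_j)$, a side of the pseudo-triangle, and a subpath of $\pi(w_j,w_\ell)$. The same recursion gives the second bound. ∎

**Lemma 11.** *There is $\lambda=O(L)$ with the following property. Let $W$ be the hull of a boundary sequence $s_1,\dots,s_m$, and let $\sigma$ be the total span of the $m$ geodesics $\pi(s_i,s_{i+1})$. Then the bodies of $W$ can be cut into at most $\lambda\sigma$ small pseudo-triangles.*

*Proof.* The set $W$ is the union of the hulls of the triples $s_1,s_i,s_{i+1}$. So its bodies are covered by at most $m-2$ pseudo-triangles, each contained in one body. Every convex corner of a body is a convex corner of one of these. Hence the bodies have at most $3m$ convex corners in total, and their boundaries split into $O(m)$ monotone arcs.

By (G2), these arcs are non-overlapping parts of the boundary curve of $W$. Split them further at the $\sigma\geq m$ points that divide this curve into subpaths of diameter at most 1. We obtain $O(\sigma)$ monotone arcs, each of length at most 2. So the bodies have total perimeter $O(\sigma)$, and Lemma 9 applies. ∎

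We now define the objects over which the algorithm optimizes. Let $U$ consist of the corners of $P$ and further points that divide the edges into segments of length at most 1. We call these segments *links*.

A *group* $G$ is a nonempty set of links, and its *arcs* are its maximal runs of consecutive links. Its *lids* are the chords from the end of each arc to the start of the next. The group of all links has no lids. Let $S(G)$ be the boundary sequence formed by the endpoints of the links in $G$, and let $R(G)=\mathrm{hull}(S(G))$. Define

$$\mathrm{cost}(G)=\mathrm{opt}(R(G))+\lambda\sum_{\text{lids }\tau\text{ of }G}\mathrm{span}(\tau).$$

A *grouping* is a partition of the links into groups, no two of which alternate along $\partial P$. Its cost is the sum of the costs of its groups.

**Lemma 12.** *From a grouping of cost $c$ and minimum tilings of its regions $R(G)$, we can construct in polynomial time a small partition of $P$ with at most $c$ pieces.*

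*Proof.* Picture $\partial P$ as a circle and draw the ordinary convex hull of each group. These hulls have disjoint interiors. The rest of the disc consists of convex polygons, possibly digons, and every lid is a side of exactly one of them.

Cut $P$ along the lids one at a time. This shows that $P$ is the union of the regions $R(G)$ and of one hull $W$ for each of these polygons, and that any two of these sets are separated by a lid. Use the given tilings in the regions $R(G)$, and Lemma 11 in each $W$. The resulting pieces are closed and cover a dense subset of $P$, so they cover $P$. By Lemma 3 they form a partition. ∎

The next lemma is where we need unfolding. It uses a theorem of Lipton and Tarjan [15]: a planar graph with $M$ vertices has a set of $O(M/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices.

**Lemma 13.** *Let $N=\mathrm{OPT}(P)$ and $r\ge2$. There is a grouping of cost at most $N+O(NL\log r/\sqrt r)$ in which every group $G$ has at most $3r$ arcs and satisfies $\mathrm{opt}(R(G))=O(Lr\log r)$.*

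*Proof.* If $N=1$, use a single group. Otherwise take the diagram of Lemma 5. Call its vertices of degree at least 3 *junctions*, and the paths between consecutive junctions *borders*. Interior borders are single edges, and there are $O(N)$ borders in all. Add diagonals between junctions to divide the faces into $O(N)$ *cells* with at most three borders each.

Apply the theorem of Lipton and Tarjan to the dual graph of the cells. Let each remaining component and each removed cell be a *block*. Edges between different blocks are *cut edges*, and there are $m=O(N/\sqrt r)$ of them. Every cut edge is a step, because its ends lie on a common light face. A block $\beta$ is incident to $m_\beta\le 3r$ cut edges, and $\sum_\beta m_\beta=2m$.

Erase the diagonals that are not cut edges. Block $\beta$ now has $f_\beta\le r$ faces, all light. Each remaining diagonal adds one face, so $\sum_\beta f_\beta\le N+m$.

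*Defining the groups.* For $x\in\partial P$, let $\lfloor x\rfloor$ be the last point of $U$ at or before $x$ in counterclockwise order. The blocks divide $\partial D$ into stretches. If a stretch of $\beta$ runs from position $x$ to position $y$, give $\beta$ the links that end in the half-open boundary arc $(x,y]$. These are the links from $\lfloor x\rfloor$ to $\lfloor y\rfloor$. Let $G_\beta$ be the set of links given to $\beta$, and ignore $\beta$ if it is empty.

Blocks have disjoint connected interiors, so they do not alternate along $\partial D$. Hence we have a grouping. If $m_\beta=0$, then $\beta$ is the whole diagram and we are done by Corollary 7. Otherwise $\beta$ has at most $m_\beta$ stretches, so $G_\beta$ has at most $3r$ arcs.

*Bounding their cost.* Cut $D$ open along the cut edges. Block $\beta$ becomes a disc with holes. All its stretches lie on its outer boundary cycle, in their order along $\partial D$, and all its other boundary edges are cut edges. Close each hole with a diagram from Lemma 10. This adds $O(Lm_\beta\log r)$ non-flat faces.

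Consider a stretch from $x$ to $y$. Its consecutive positions lie on a common edge of $P$. So flat moves replace it by the sequence $x,\lfloor x\rfloor,\dots,\lfloor y\rfloor,y$, where the dots stand for the points of $U$ in between. The pairs $x,\lfloor x\rfloor$ and $\lfloor y\rfloor,y$ are steps. The boundary word now consists of the links of $G_\beta$, joined by walks with at most $3m_\beta$ steps in total.

Use Lemma 10 to replace each maximal walk by a single edge, and delete repeated entries by flat moves. The boundary word becomes $S(G_\beta)$. By Theorem 6,

$$\mathrm{opt}(R(G_\beta))\le\mathrm{fill}(S(G_\beta))\le f_\beta+O(Lm_\beta\log r)=O(Lr\log r).$$

Every lid of $G_\beta$ joins the ends of one of these walks. By Lemma 10, the lids have total span $O(m_\beta\log r)$. Summing over all blocks bounds the cost by $N+m+O(Lm\log r)$. ∎

**Theorem 14.** *If $P$ contains no disk of radius $L$, we can compute a small partition with at most $(1+\varepsilon)\,\mathrm{OPT}(P)$ pieces in time $|U|^{\mathrm{poly}(L/\varepsilon)}$.*

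*Proof.* Choose $r=\mathrm{poly}(L/\varepsilon)$ so that the error term in Lemma 13 is at most $\varepsilon N$. There are $|U|^{O(r)}$ groups with at most $3r$ arcs. For each, use Lemma 8 to test whether it obeys the bound on $\mathrm{opt}(R(G))$ from Lemma 13. If so, call it *usable* and compute its cost.

Number the links in order along $\partial P$. For an interval $I$ of links, let $\Phi(I)$ be the least cost of dividing $I$ into usable groups that do not alternate. Let $G$ be the group containing the first link of $I$. Every other group lies in one maximal interval of $I\setminus G$, so

$$\Phi(I)=\min_G\Big(\mathrm{cost}(G)+\sum_J\Phi(J)\Big).$$

Here $G\subseteq I$ ranges over the usable groups containing the first link, and $J$ over the maximal intervals of $I\setminus G$. By Lemma 13, this dynamic program finds a grouping of cost at most $(1+\varepsilon)N$. Lemma 12 turns it into a partition. ∎

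### 2.5 Polygons with Large Inradius

Let $P$ be any simple polygon and $L\ge2$ an integer. Translate $P$ so that no corner has an integer $x$-coordinate. A *long cut* is the closure of a component of $P^\circ\cap\{x=i\}$ of length more than 1, where $i$ is an integer. For $0\le j<L$, let $\mathcal P_j$ be the set of simple polygons obtained by cutting $P$ along all long cuts with $i\equiv j\pmod L$.

**Lemma 15.** *No polygon in $\mathcal P_j$ contains a disk of radius $L$. For some $j$, we have $\sum_{P'\in\mathcal P_j}\mathrm{OPT}(P')\le(1+4/L)\,\mathrm{OPT}(P)$.*

*Proof.* The interior of a disk of radius $L$ contains a segment of length more than 1 on one of the chosen lines. This proves the first statement.

By Corollary 7, $P$ has a tiling of size $\mathrm{OPT}(P)$. Let $P'\in\mathcal P_j$, and intersect the tiles with $P'$. Since $P'$ is $P$-convex, the nonempty intersections are small by (A2). Those with nonempty interior cover $P'$. A chord separating two of them restricts to a chord of $P'$ that separates them. By Lemmas 4 and 3, $\mathrm{OPT}(P')$ is at most the number of tiles that meet $P'$.

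A tile has diameter at most 1. So it meets at most two of the lines $x=i$, and at most two long cuts on each. A tile that meets $q$ of the cuts defining $\mathcal P_j$ meets at most $q+1$ polygons of $\mathcal P_j$. Averaging over $j$ proves the second statement. ∎

*Proof of Theorem 1.* Let $L=\lceil12/\varepsilon\rceil$. For each $j$, apply Theorem 14 with error $\varepsilon/3$ to every polygon in $\mathcal P_j$. Together, the resulting partitions form a partition of $P$. The best one has at most $(1+\varepsilon/3)^2\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$ pieces.

Since $P$ is connected, its diameter is at most $\mathrm{OPT}$. So the number of polygons and the sizes of their sets $U$ are polynomial in $n\cdot\mathrm{OPT}$. ∎

## 3 Hardness for Covers and for Polygons with Holes

Theorem 1 requires that the polygon be simple and that the pieces do not overlap. Neither requirement can be dropped for all admissible constraints. A *cover* of $P$ is a set of pieces with union $P$.

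**Theorem 16.** *Under the perimeter constraint, it is NP-hard to decide whether two small pieces can* (a) *cover a given simple polygon, or* (b) *partition a given polygon with holes. Hence neither problem can be approximated within a factor below $3/2$ in polynomial time, unless P = NP.*

*Proof.* We reduce from PARTITION. We are given integers $w_1,\dots,w_m$ with sum $2T$, and ask for a subset with sum $T$. We may assume $2\le w_i\le T$. We use a perimeter bound $\theta$, which can be scaled to 1.

(a) Let $P$ be a comb. Its base is a square of side $1/4$, and on top of the base stand disjoint thin rectangular teeth of heights $w_1,\dots,w_m$. Let $\theta=2T+1$. A balanced split gives two pieces of perimeter $\theta$, each consisting of the base and its own teeth.

Conversely, mark a top corner of each tooth. Suppose a piece contains the marks of a set $I$ of at least two teeth. Its boundary curve runs up and down each of these teeth, so $2\sum_{i\in I}w_i\le\theta$. Thus the marks in any piece have total weight at most $T$, and a cover by two pieces gives a balanced split.

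(b) Let $M=2T$ and $\eta=1/(100m^2)$. Place rectangles of width $w_i-1$ and height 1 in a row, with gaps of width 1. Put a square of side $M$ above the row and another below it, both at distance $\eta$. Join each rectangle to each square by an $\eta\times\eta$ neck. The resulting polygon $P$ has perimeter $8M+4T$. Let $\theta=4M+2T+2m\eta$.

Given a balanced split, let each piece consist of one square and its own rectangles with both their necks. Both pieces have perimeter at most $\theta$.

Conversely, consider a small partition with at most two pieces. The part $\Gamma$ of their boundaries that lies in $P^\circ$ has length at most $2\theta-(8M+4T)=4m\eta$. In each of the $m+2$ rectangles and squares, consider the open horizontal and vertical segments that cross it and avoid $\Gamma$. Their union is connected, so it lies in one piece, the *owner*. The endpoints of these segments are on the boundary of the owner, except at necks. So that boundary contains all but at most $18m\eta$ of the perimeter of the rectangle or square.

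It follows that the shapes owned by one piece have total perimeter less than $4M+2T+1$. Hence the two squares have different owners, and each piece owns rectangles of total weight at most $T$. This is a balanced split. ∎

The comb with teeth $1,3,5,3$ also shows that optimal covers and partitions can differ. Its only balanced split alternates along the boundary, so two pieces can cover it but cannot partition it.

Theorem 16 concerns only the perimeter constraint, and uses large numbers. It leaves open whether polygons with holes admit a PTAS for rotated squares or for the two diameter constraints.

## A Proof of Lemma 3

*Proof.* Let $\Gamma$ be the plane graph formed by the boundaries of all pieces. No piece meets the interior of another, so each bounded face of $\Gamma$ belongs to exactly one piece. We thicken $\Gamma$ and share out its edges and vertices among the pieces.

**Ordering the pieces along an edge.** Direct an edge $e$ of $\Gamma$. We order the pieces containing $e$ from left to right. A piece with a body immediately to the left of $e$ comes first, and a piece with a body immediately to the right comes last.

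Any other piece $C$ containing $e$ is trim, and $e$ lies on a path between two of its bodies. So some geodesic follows $e$ forward and reaches an interior point of $C$. Extend this geodesic to a point $f(C)\in\partial P$.

Let $s$ be the straight chord of $P$ perpendicular to $e$ through its midpoint. A geodesic containing $e$ meets $s$ only once. So all the points $f(C)$, and the forward endpoints of all chords containing $e$, lie on the arc of $\partial P$ ahead of $s$. The backward endpoints of these chords lie on the other arc. Order the pieces $C$ by the positions of $f(C)$ on the forward arc, from left to right.

If two trim pieces contain $e$, then their separating chord contains $e$. We check that the piece on the left of this chord comes earlier. This is clear if either piece has a body along $e$. Otherwise, let $C$ be the left piece. Its interior points are strictly left of the chord, and a geodesic that leaves the chord does not return to it. So $f(C)$ is strictly left of the forward endpoint of the chord. The symmetric statement holds for the right piece.

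**Thickening.** Replace each vertex of $\Gamma$ by a tiny polygonal disc and each edge by a thinner strip, all within $P$. Divide each strip lengthwise into lanes, one for each piece containing the edge, in the order above. The part of the boundary of a vertex disc that is not on $\partial P$ is now divided into arcs, labeled by the pieces containing the vertex.

No two labels alternate around a vertex disc. A simple polygon occupies a single interval, consisting of its sector and the two adjacent lanes. If two trim pieces contain the vertex, their separating chord passes through it or ends there. By the choice of lane orders, the chord can be drawn across the disc with the arcs of the two pieces on opposite sides.

Since the labels do not alternate, we can divide the vertex disc into polygonal discs, one for each label, each attached along all arcs with that label.

Give each piece its faces, its lanes and its parts of the vertex discs. The resulting sets have disjoint interiors and union $P$. Each is a thickening of a contractible piece, so it is a simple polygon. Its boundary follows the boundary curve of the piece, at a Fréchet distance that tends to zero with the size of the vertex discs. ∎

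## B Proof of Lemma 2

*Proof.* **(A1).** Each constraint bounds the diameter. A pseudo-triangle of diameter $d$ has perimeter at most $6d$, and hence geodesic diameter and radius at most $3d$. For small $d$, it also fits in any container with nonempty interior.

**(A2).** Let $Q$ be small and let $C\subseteq\mathrm{hull}(Q)$ be a $P$-convex polygon.

- For containers and straight diameter, use (G1).
- Distances inside $Q$ are at least the geodesic distances in $P$, and distances inside $C$ equal those in $P$. Geodesic balls in $P$ are $P$-convex [17], so taking the hull does not increase the diameter in the metric of $P$. This handles geodesic diameter.
- For geodesic radius, $C$ lies in a geodesic unit ball of $P$. A simple polygon is a CAT(0) space [5], so the nearest-point projection onto $C$ does not increase distances [7]. Hence the center of the ball can be moved into $C$.
- The hull of a set has minimum perimeter among the weakly simple polygons in $P$ that contain the set [18]. So $\mathrm{per}(C)\le\mathrm{per}(\mathrm{hull}(Q))\le\mathrm{per}(Q)$.

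**(A3).** Let $C$ have its corners in $U\cup X$.

- For a container, quantify over the motion and require every corner of $C$ to lie in the moved container.
- For straight diameter, bound the squared distance of every pair of corners.
- For perimeter, only $O(t)$ edges of $C$ have a movable endpoint. Use one variable for the length of each. The other edges contribute a constant.
- Geodesic distance is convex along geodesics [17], so the geodesic diameter of $C$ is attained by two corners. The order type determines the bends of the geodesic between them. Its length is a constant plus the lengths of at most two segments with a movable endpoint. A pair with one movable corner gives a quadratic inequality, and each of the $O(t^2)$ pairs of movable corners needs at most two extra variables.
- For geodesic radius, quantify over a center in $P$ and bound its distance to every corner of $C$ in the same way. For each corner, take a disjunction over the first bend of the path from the center, if it has one. That bend must be visible from the center, which is a quantifier-free condition of polynomial size. ∎
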